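\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand*\ang[1]{\langle#1\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\lA}{\mathcal{A}}
\newcommand{\lO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Finite quantum dilogarithms and Lubin--Tate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

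\begin{document}

\begin{abstract}
Radchenko and Wheeler showed that the Stark units of real quadratic fields solve a finite pentagon equation. Whether the equation has any solutions besides the conjugates of theirs is unknown. We prove a partial converse: at an odd prime dividing the order $N$ of the underlying group exactly once, the equation alone forces the reciprocity law for inertia. Every solution integral at such a prime is a regular function on a self-dual finite flat group scheme, and inertia permutes its values through the Lubin--Tate character of $\QQ(\sqrt{N^2+4N})$. For prime $N$ the integrality is automatic. For odd squarefree $N$, the field of moduli of any solution $E$ in algebraic integers is unramified over $\QQ(E(0))$ outside $N+4$. We do not obtain a classification of the solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

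In classical explicit class field theory, the Galois action can be read off from algebraic equations, without reference to the transcendental functions that solve them. Take a nontrivial $p$-th root of unity $\zeta\in\Qbar_p$, and let $[u]$ be the Teichm\"uller lift of $u\in\FF_p$. Stickelberger's theorem gives an expansion
\[
\zeta^u=\sum_{j=0}^{p-1}c_j\,(\pi[u])^j,\qquad \pi^{p-1}=-p,\quad c_j\in\ZZ_p .
\]
The coefficients are unramified, so inertia acts only by moving $u$. Torsion points of an elliptic curve with complex multiplication behave in the same way, with a Lubin--Tate group~\cite{LT65} in place of the multiplicative group.

For real quadratic fields, suitable equations were found only recently. Radchenko and Wheeler~\cite{RW} attached to each $\gamma\in\mathrm{SL}_2(\ZZ)$ of trace $N+2>2$ a function on a group of order $N$, whose values are given by Stark--Shintani invariants. They proved that it satisfies a finite pentagon equation, and deduced that these invariants are algebraic. The unit property and the reciprocity law for these functions followed in~\cite{RWs}; see~\cite{GRW,Zha} for accounts. The same equation describes Izumi's near-group categories~\cite{Izu01,EG14}, and it leads to equiangular lines~\cite{RW,AFK}.

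One would like to know whether the pentagon equation is a moduli problem for real multiplication, that is, whether all of its solutions are conjugates of those in~\cite{RW}. Much less is known about an arbitrary solution. Its values are algebraic, and are $2$-adic units if $N$ is odd~\cite[\S5]{RW}; see also~\cite{SS}. The lifting theory of Etingof, Nikshych and Ostrik~\cite[\S9]{ENO05} applies at primes not dividing the global dimension of the category. This excludes the primes dividing $N$, which are those where the relevant ray class field ramifies. The behaviour of solutions over local fields is raised as a problem in~\cite[\S6]{RW}. In this paper we treat the odd primes that divide $N$ exactly once.

\medskip

Here are the precise statements. Let $G$ be a finite abelian group of order $N>4$, with a \emph{Gaussian}: an even function $\ang{\cdot}\colon G\to\CC^\times$ for which $\ang{x;y}=\ang{x+y}/(\ang{x}\ang{y})$ is a nondegenerate bicharacter. Write $\int h=N^{-1/2}\sum_{x\in G}h(x)$. A \emph{finite quantum dilogarithm} is a function $E\colon G\to\CC$ such that, for some constant $C\ne0$,
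\begin{equation}\label{eq:pentagon}
\ang{x;y}E(x)E(y)=C+\int E(x-t)E(t)\ang{t}E(y-t)\,dt\qquad(x,y\in G).
\end{equation}
Put $\eta=E(0)$. Then $\eta-\eta^{-1}=\sqrt N$, and $\eps=\eta^2$ is a unit of trace $N+2$ in $K=\QQ(\sqrt{N^2+4N})$.

Let $p$ be an odd prime dividing $N$ exactly once, and fix an embedding $\Qbar\subset\Qbar_p$. Write $G=\FF_p\oplus G'$, with elements $(u,x)$. The completion $K_\fp$ is a ramified quadratic extension of $\QQ_p$. Its maximal unramified extension $K_\fp^{\mathrm{ur}}$ contains $\sqrt{N+4}$, $\sqrt N$ and $\eta$. Choose $\varpi$ with $\varpi^{p-1}=\sqrt N$. The Lubin--Tate character modulo $\fp$ is the surjection
\[
\theta\colon I_\fp=\Gal(\Qbar_p/K_\fp^{\mathrm{ur}})\longrightarrow\FF_p^\times,\qquad \sigma(\varpi)=[\theta(\sigma)]\,\varpi .
\]

\begin{theorem}\label{thm:local}
Let $E$ be a finite quantum dilogarithm whose values are integral in $\Qbar_p$. Then
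\begin{equation}\label{eq:expansion}
E(u,x)=\sum_{j=0}^{p-1}c_j(x)\,(\varpi[u])^j,
\end{equation}
where the $c_j(x)$ are integers of $K_\fp^{\mathrm{ur}}$. In particular,
\begin{equation}\label{eq:reciprocity}
\sigma\big(E(u,x)\big)=E\big(\theta(\sigma)u,x\big)\qquad(\sigma\in I_\fp).
\end{equation}
If $N=p$, every finite quantum dilogarithm satisfies the integrality hypothesis.
\end{theorem}

No analytic formula for $E$ is assumed, nor any relation between $E$ and solutions on other groups.

To state the global consequences, suppose that $G$ is cyclic. Let $k=\QQ(\eta)$, let $M$ be the field generated by the values of $E$, and put
\[
\Gamma_E=\{\sigma\in\Gal(\Qbar/k):\ \sigma E=E\circ a\text{ for some }a\in(\ZZ/N\ZZ)^\times\}.
\]
We call the fixed field $L\subset M$ of $\Gamma_E$ the \emph{field of moduli} of $E$. It plays the part of the field generated by a singular modulus, and $M$ plays that of a division field. Let $\Aut(E)$ be the group of $a\in(\ZZ/N\ZZ)^\times$ with $E\circ a=E$. Note that $\ZZ/N\ZZ=\ZZ[\eps]/(\eps-1)$.

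\begin{theorem}\label{thm:global}
Let $N>4$ be odd and squarefree, and let $E$ be a finite quantum dilogarithm whose values are algebraic integers.
\begin{enumerate}
\item[(i)] The extension $L/k$ is unramified at every finite prime not dividing $N+4$, and the primes above $2$ split completely in it.
\item[(ii)] The extension $M/L$ is Galois, with group $\big(\ZZ[\eps]/(\eps-1)\big)^\times/\Aut(E)$.
\end{enumerate}
\end{theorem}

For groups of prime order we obtain a statement with no hypothesis on $E$.

\begin{theorem}\label{thm:prime}
Let $E$ be any finite quantum dilogarithm on a group of prime order $p\ge7$. The $p-1$ numbers $E(u)$, $u\neq0$, are distinct and conjugate over $L$. The extension $M/L$ is cyclic of degree $p-1$ and totally ramified at every prime above $p$, while $L/k$ is unramified above $p$. In particular, $M$ is not contained in a cyclotomic field.
\end{theorem}

These results fall short of the classification asked for above. We do not show that $L$ is abelian over $K$, and we do not treat the primes dividing $N+4$ or those whose square divides $N$. Nor do we prove a new case of Stark's conjecture. For the solutions of~\cite{RW} the reciprocity law is already known; the new content concerns arbitrary solutions.

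\medskip

The proof has two steps. The first is an exact identity for the difference of two solutions, which shows that they cannot be close in any norm compatible with both products and the Fourier transform. It is an explicit form of Ocneanu rigidity~\cite{ENO05}, obtained by extending the Plancherel argument of~\cite[\S4.2]{RW} to pairs of solutions. At a prime dividing $N$ the supremum norm is not Fourier invariant. The second step shows that $E$ nevertheless lies in the unit ball of a norm that is. This uses an uncertainty principle expressed through degrees of polynomials, in the spirit of~\cite{Fre,Tao05} and~\cite[\S5.1]{RW}. The unit ball is the coordinate ring of an Oort--Tate group scheme~\cite{OT70} times a constant group, and~\eqref{eq:expansion} is a finite analogue of a Coleman power series~\cite{Col79}.

In~\S\ref{sec:prelim} we recall the results we need and introduce a family of $p$-adic norms. The two steps occupy \S\ref{sec:pairs} and~\S\ref{sec:scheme}. The theorems are proved in~\S\ref{sec:galois}, and~\S\ref{sec:remarks} lists what remains open.

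\section{Preliminaries}\label{sec:prelim}

\subsection{Finite quantum dilogarithms}
For functions on $G$ we write
\[
(\bF h)(y)=\int h(x)\ang{x;y}\,dx,\qquad (h\star h')(x)=\int h(t)h'(x-t)\,dt,\qquad h^-(x)=h(-x).
\]
Then $\bF^2h=h^-$ and $\bF(h\star h')=\bF h\cdot\bF h'$. Let $\Delta$ be the function equal to $\sqrt N$ at $0$ and to zero elsewhere. It is the identity for convolution, and $\int\Delta h=h(0)$.

The definition of a Gaussian gives $\ang{x}^2=\ang{x;x}$ and $\ang{nx}=\ang{x}^{n^2}$. So if $x$ has order $n$, the order of $\ang{x}$ divides $2n$, and it divides $n$ when $n$ is odd.

Put $E^*(x)=\ang{x}E(-x)$. The next proposition collects the results of~\cite{RW} that our proofs use.

\begin{proposition}[{\cite[\S4.2 and \S5]{RW}}]\label{prop:RW}
Let $E$ be a finite quantum dilogarithm with $N>4$. Its values are algebraic, $\eta-\eta^{-1}=\sqrt N$, and
\begin{align}
E\,E^*&=1+\eta\Delta,\label{eq:reflection}\\
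E&=\lambda\,\bF(\ang{\cdot}E),\label{eq:fourier}\\
\int\ang{t}E(t)E(x-t)\ang{t;y}\,dt&=E(x)E(y)E^*(x+y)-\eta\,\Delta(x)\Delta(y),\label{eq:fiveterm}
\end{align}
where $\lambda^3=\int\ang{x}^{-1}dx$. If $N$ is odd, the values of $E$ are units at every prime of $\Qbar$ above $2$, and $E(2x)\equiv E(x)^4$ modulo every such prime.
\end{proposition}

The normalised Gauss sum $\int\ang{x}^{-1}dx$ is a root of unity, and hence so is $\lambda$. By~\eqref{eq:reflection}, $E$ vanishes nowhere.

\subsection{A family of $p$-adic norms}\label{sec:norms}
Let $p$ be an odd prime dividing $N$ exactly once. Let $\lO\subset\Qbar_p$ be the valuation ring and $\fm$ its maximal ideal. The decomposition $G=\FF_p\oplus G'$ is orthogonal, so there is a primitive $p$-th root of unity $\zeta$ with
\[
\ang{(u,x)}=\zeta^{u^2}\ang{x},\qquad \ang{(u,x);(v,y)}=\zeta^{2uv}\ang{x;y}.
\]
Put $\rho=|\varpi|=|p|^{1/(2p-2)}$. Thus $|\sqrt N|=\rho^{p-1}$ and $|\zeta-1|=\rho^2$.

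Every $h\colon G\to\Qbar_p$ has a unique expansion $h(u,x)=\sum_{j=0}^{p-1}h_j(x)[u]^j$, where $[0]^0=1$. For $\rho\le r\le1$ define
\[
\|h\|_r=\max_{j,x}|h_j(x)|\,r^{-j}.
\]
This norm is submultiplicative, because $[u]^p=[u]$ and $r\le1$. Since the $[u]$ are distinct modulo $\fm$, the norm $\|\cdot\|_1$ is the supremum norm.

\begin{lemma}\label{lem:norms}
Let $\rho\le r\le1$. Then:
\begin{enumerate}
\item[(i)] $|\int h|\le(r/\rho)^{p-1}\|h\|_r$ and $\|\Delta\|_r=(\rho/r)^{p-1}$;
\item[(ii)] $\|\zeta^{u^2}-1\|_r\le(\rho/r)^2$, and so $\|\ang{\cdot}\|_r\le1$;
\item[(iii)] $|(\bF h)_j(y)|\,r^{-j}\le(\rho/r)^{2j-(p-1)}\|h\|_r$ for $0\le j\le p-1$ and $y\in G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing over $u$ gives
\[
\int h=\frac1{\sqrt N}\sum_{x\in G'}\big(p\,h_0(x)+(p-1)h_{p-1}(x)\big).
\]
As $|p|\le r^{p-1}$, this proves the first part of (i). The second part follows from $\Delta(u,0)=\sqrt N(1-[u]^{p-1})$.

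Next, let $\xi$ be a $p$-th root of unity and write $\xi^w=\sum_{j=0}^{p-1}b_j[w]^j$ for $w\in\FF_p$. We claim that
\begin{equation}\label{eq:stickelberger}
b_0=1,\qquad |b_j|\le\rho^{2j}.
\end{equation}
The first assertion is the case $w=0$. The polynomial $B(T)=\sum_{i=0}^{p-1}\binom Ti(\xi-1)^i$ takes the value $\xi^w$ at each integer $0\le w<p$, and its coefficient of $T^j$ has absolute value at most $\rho^{2j}$. The function $w\mapsto B(w)-B([w])$ takes values in $p\lO$, so its coefficients have absolute value at most $|p|=\rho^{2p-2}$. This proves~\eqref{eq:stickelberger}.

For (ii), take $\xi=\zeta$. Then $\zeta^{u^2}-1=\sum_{j\ge1}b_j[u]^{2j}$, and the $j$-th term has norm at most $(\rho/r)^{2j}$.

For (iii), take $\xi=\zeta^2$. Expanding the Fourier kernel gives
\[
(\bF h)_j(y)=b_j\int h(u,x)\,[u]^j\ang{x;y}.
\]
By (i) and~\eqref{eq:stickelberger}, this has absolute value at most $\rho^{2j}(r/\rho)^{p-1}r^{-j}\|h\|_r$.
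\end{proof}

\section{Identities for pairs of finite quantum dilogarithms}\label{sec:pairs}

In this section $G$ is arbitrary of order $N>4$. We fix two finite quantum dilogarithms $E_1,E_2$ for the same Gaussian, with $E_1(0)=E_2(0)=\eta$.

\subsection{The difference of two solutions}
Put $f=E_1E_2^*$, so that $f^-=E_1^*E_2$.

\begin{lemma}\label{lem:plancherel}
We have $f\star f-f\cdot(f\star f)^-=(N\eta^2-2\eta^4)\,\Delta$.
\end{lemma}

\begin{proof}
Fix $x\in G$ and set
\[
a(t)=\ang{t}E_1(t)E_1(x-t),\qquad b(t)=E_2(-t)E_2^*(x-t).
\]
Then $a(t)b(t)=f(t)f(x-t)$. By~\eqref{eq:fiveterm},
\[
(\bF a)(y)=E_1(x)E_1(y)E_1^*(x+y)-\eta\,\Delta(x)\Delta(y).
\]
We also have $b(s+x)=\ang{s}E_2(s)E_2(-x-s)$. Apply~\eqref{eq:fiveterm} at $(-x,-y)$ and use $\ang{x+y}\ang{x;y}^{-1}=\ang{x}\ang{y}$ to get
\[
(\bF b)(-y)=E_2^*(x)E_2^*(y)E_2(x+y)-\eta\,\Delta(x)\Delta(y).
\]
Now substitute in Plancherel's formula $\int ab=\int(\bF a)(y)(\bF b)(-y)\,dy$. The left side is $(f\star f)(x)$. On the right, the product of the two main terms is $f(x)f(y)f(-x-y)$, which integrates to $f(x)(f\star f)(-x)$. Each of the two cross terms contributes $-\eta^4\Delta(x)$. The last term contributes $N\eta^2\Delta(x)$, since $\Delta^2=\sqrt N\Delta$.
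\end{proof}

\begin{proposition}\label{prop:difference}
Put $g=(E_1-E_2)E_2^*$ and $w=g\star g-\int gg^-$. Then
\begin{equation}\label{eq:difference}
(\eta+\eta^{-1})\,g=f\,w^--w .
\end{equation}
\end{proposition}

\begin{proof}
Let $f_0=E_2E_2^*=1+\eta\Delta$, so that $f=f_0+g$. Since $g(0)=0$, we have $g\Delta=0$ and $f_0g=g$. By~\eqref{eq:reflection}, $ff^-=f_0^2$. Therefore $g+g^-+gg^-=0$, and so
\[
fg^-=-g,\qquad 2\int g=-\int gg^- .
\]
With $\kappa=\sqrt N+2\eta$ we have $f_0\star f_0=\kappa+\eta^2\Delta$ and $f_0\star g=\int g+\eta g$. It follows that
\begin{align*}
f\star f&=f_0\star f_0+2\eta g+w,\\
f\cdot(f\star f)^-&=f_0\cdot(f_0\star f_0)^-+\kappa g-2\eta g+fw^- .
\end{align*}
Lemma~\ref{lem:plancherel} applies both to $f$ and to $f_0$, which comes from the pair $(E_2,E_2)$, and the right sides agree. Subtracting gives $(4\eta-\kappa)g+w-fw^-=0$. Finally, $4\eta-\kappa=2\eta-\sqrt N=\eta+\eta^{-1}$.
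\end{proof}

\subsection{Rigidity}
The right side of~\eqref{eq:difference} is quadratic in $g$, while the coefficient on the left is a square root of $N+4$. This coefficient is a unit at the odd primes dividing $N$, which is why the identity is useful there. Let $\ell$ be any prime, and fix $\Qbar\subset\Qbar_\ell$.

\begin{definition}
An ultrametric norm on the $\Qbar_\ell$-vector space of functions on $G$ is \emph{self-dual} if, for all $h,h'$,
\[
\|hh'\|\le\|h\|\,\|h'\|,\qquad \|\bF h\|=\|h\|,\qquad \|1\|=1,\qquad\|\ang{\cdot}\|\le1 .
\]
\end{definition}

If $\ell\nmid N$, the supremum norm is self-dual.

\begin{proposition}\label{prop:rigidity}
Suppose that $\ell\nmid N+4$. If $\|E_1\|\le1$, $\|E_2\|\le1$ and $\|E_1-E_2\|<1$ for some self-dual norm, then $E_1=E_2$.
\end{proposition}

\begin{proof}
A self-dual norm is submultiplicative for convolution, and it is invariant under $h\mapsto h^-=\bF^2h$. The constant function $\int h=1\star h$ has norm at most $\|h\|$. In the notation above we therefore have $\|f\|\le1$, $\|g\|<1$ and $\|w\|\le\|g\|^2$. Since $|\eta+\eta^{-1}|=1$, Equation~\eqref{eq:difference} gives $\|g\|\le\|g\|^2$. Hence $g=0$, and $E_1=E_2$ because $E_2^*$ vanishes nowhere.
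\end{proof}

\section{Finite quantum dilogarithms on group schemes}\label{sec:scheme}

We return to the setting of~\S\ref{sec:norms}. For $t\in\Qbar_p$ with $\rho\le|t|=r\le1$, the unit ball of $\|\cdot\|_r$ is
\begin{equation}\label{eq:ball}
\lA_r=\prod_{x\in G'}\lO[X]/(X^p-t^{p-1}X),\qquad X=t[u].
\end{equation}
The elements of norm less than $1$ form the ideal $\fm\lA_r$.

\subsection{The self-dual model}

\begin{proposition}\label{prop:hopf}
The norm $\|\cdot\|_\rho$ is self-dual. Moreover, $\Spec\lA_\rho$ is a finite flat group scheme over $\lO$ with generic fibre $G$, and the bicharacter identifies it with its Cartier dual.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:norms}(iii) with $r=\rho$ gives $\|\bF h\|_\rho\le\|h\|_\rho$, and equality follows from $\bF^4=1$. The other conditions were checked in~\S\ref{sec:norms}.

Take $t=\varpi$ in~\eqref{eq:ball}, and consider the form $\int hh'$ on one factor, in the basis $1,X,\dots,X^{p-1}$. The entry $\int X^{i+j}$ is a unit if $i+j=p-1$, and lies in $\fm$ otherwise. So $\lA_\rho$ is its own dual lattice. For $h,h',h''\in\lA_\rho$ we have
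\[
\iint h(y+z)h'(y)h''(z)\,dy\,dz=\int h\cdot(h'\star h'')\in\lO,
\]
and thus $h(y+z)\in\lA_\rho\otimes\lA_\rho$. Also $h(0)\in\lO$ and $h^-\in\lA_\rho$. Hence $\lA_\rho$ is a Hopf order. The map from its linear dual to $\lA_\rho\otimes\Qbar_p$ defined by the bicharacter is $\bF$, which maps $\lA_\rho$ onto itself. This is the asserted Cartier duality.
\end{proof}

\subsection{Regularity}
Saying that the values of $E$ are integral means that $E\in\lA_1$. We now show that $E$ then lies in the much smaller ring $\lA_\rho$.

\begin{proposition}\label{prop:regular}
Let $E$ be a finite quantum dilogarithm. If $\|E\|_1\le1$, or if $N=p$, then $\|E\|_\rho\le1$.
\end{proposition}

\begin{proof}
Write $E(u,x)=\sum_j e_j(x)[u]^j$. By~\eqref{eq:fourier} and Lemma~\ref{lem:norms}(ii),(iii), for $\rho<r\le1$ we have
\begin{equation}\label{eq:halfdegree}
|e_j(x)|\,r^{-j}<\|E\|_r\qquad\text{whenever}\quad j>\frac{p-1}2 .
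\end{equation}

Suppose first that $\|E\|_1\le1$ and $\|E\|_\rho>1$. Put
\[
r=\max\{|e_j(x)|^{1/j}:\ 1\le j\le p-1,\ x\in G'\}.
\]
Then $\rho<r\le1$ and $\|E\|_r=1$. Choose $t$ with $|t|=r$, and let $P_x(X)\in(\lO/\fm)[X]$ be the reduction of $\sum_je_j(x)t^{-j}X^j$. By the choice of $r$, some $P_x$ is nonconstant. By~\eqref{eq:halfdegree}, every $P_x$ has degree at most $(p-1)/2$.

Since $r>\rho$, Lemma~\ref{lem:norms} shows that $\Delta$ and $\zeta^{u^2}-1$ lie in $\fm\lA_r$. Reducing~\eqref{eq:reflection} therefore gives
\[
\overline{\ang{x}}\;P_x(X)\,P_{-x}(-X)\equiv1\pmod{X^p-\bar t^{\,p-1}X}.
\]
The left side has degree less than $p$, so this congruence is an equality of polynomials. Hence every $P_x$ is constant, which is a contradiction.

It remains to show that $\|E\|_1\le1$ when $N=p$. If not, choose $c$ with $|c|=\|E\|_1>1$. By~\eqref{eq:halfdegree} with $r=1$, the reduction of $E/c$ is a nonzero polynomial $P$ of degree at most $(p-1)/2$. Dividing~\eqref{eq:reflection} by $c^2$ gives $P(X)P(-X)\equiv0$ modulo $X^p-X$. This is impossible for a nonzero polynomial of degree less than $p$.
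\end{proof}

Garoufalidis, Radchenko and Wheeler~\cite{GRW} prove that certain normalised sums in one variable are integral for the solutions of~\cite{RW}, by identifying them with traces of cocycles. For odd squarefree $N$, integrality of such sums follows from that of the values alone.

\begin{corollary}
Let $N$ and $E$ be as in Theorem~\ref{thm:global}. Let $l_1,\dots,l_m\colon G^n\to G$ be affine maps whose linear parts have integer coefficients, and let $a_i,b_i\in\ZZ$. Then
\[
N^{-n/2}\sum_{z\in G^n}\ \prod_{i=1}^m\ang{l_i(z)}^{a_i}E(l_i(z))^{b_i}
\]
is an algebraic integer.
\end{corollary}

\begin{proof}
By~\eqref{eq:reflection}, $1/E=E^*-\Delta$, so the values of $E$ are units. This settles the primes not dividing $N$. At a prime above $p\mid N$, the functions $E^{\pm1}$ and $\ang{\cdot}^{\pm1}$ lie in the Hopf order $\lA_\rho$. The summand therefore lies in $\lA_\rho^{\otimes n}$, and $\int$ maps $\lA_\rho$ into $\lO$.
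\end{proof}

\section{The Galois action on finite quantum dilogarithms}\label{sec:galois}

We use the following observation repeatedly. Let $\sigma$ be an automorphism of $\Qbar$ fixing $\eta$, and hence $\sqrt N$. Suppose that $a\in\Aut(G)$ satisfies $\sigma\ang{z}=\ang{az}$ for all $z$. Applying $\sigma$ to~\eqref{eq:pentagon} shows that
\begin{equation}\label{eq:twist}
E^{\sigma,a}(z)=\sigma\big(E(a^{-1}z)\big)
\end{equation}
is a finite quantum dilogarithm for the original Gaussian, with value $\eta$ at $0$.

\subsection{Proof of Theorem~\ref{thm:local}}
By Proposition~\ref{prop:regular}, under either hypothesis $E$ has an expansion~\eqref{eq:expansion} with $c_j(x)\in\lO$. We must show that these coefficients are fixed by every $\sigma\in I_\fp$.

The element $(\zeta-1)/\varpi^2$ is a unit, and $\sigma$ acts trivially on $\lO/\fm$. So $\sigma(\zeta-1)/(\zeta-1)\equiv\theta(\sigma)^2\pmod\fm$, which means that $\sigma\zeta=\zeta^{\theta(\sigma)^2}$. The values of the Gaussian on $G'$ are roots of unity of order prime to $p$, so $\sigma$ fixes them. It also fixes $\eta$. Thus~\eqref{eq:twist} applies with $a(u,x)=(\theta(\sigma)u,x)$, and
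\[
E^{\sigma,a}(u,x)=\sum_{j=0}^{p-1}\sigma\big(c_j(x)\big)\,(\varpi[u])^j .
\]
Since $\sigma(c_j(x))\equiv c_j(x)\pmod\fm$, we have $\|E^{\sigma,a}-E\|_\rho<1$. The norm $\|\cdot\|_\rho$ is self-dual and $p\nmid N+4$, so Proposition~\ref{prop:rigidity} gives $E^{\sigma,a}=E$. This is~\eqref{eq:reciprocity}. By uniqueness of the expansion, $\sigma$ fixes each $c_j(x)$. \qed

\medskip
\textbf{An example.} For $N=5$, the solution $E_b$ of~\cite[\S4.3]{RW} is given away from $0$ by fifth roots of unity times the roots of
\[
Q(T)=T^4-T^3-\tfrac{3+3\sqrt5}{2}\,T^2-T+1 .
\]
Here $Q(T)\equiv(T+1)^4\pmod{\sqrt5}$ and $Q(-1)=\sqrt5\cdot\frac{\sqrt5-3}{2}$. So $Q$ is Eisenstein in $T+1$ over $\QQ_5(\sqrt5)$. Its roots are at distance $\rho=|5|^{1/8}$ from $-1$, and inertia permutes them cyclically, in agreement with the theorem.

\subsection{Proof of Theorem~\ref{thm:global}}
Fix a prime of $\Qbar$ above a rational prime $\ell\nmid N+4$, and let $\sigma$ lie in its inertia group over $k$. If $\ell\mid N$, then $\sigma\in\Gamma_E$ by Theorem~\ref{thm:local}. If $\ell\nmid N$, then $\sigma$ fixes the Gaussian, whose values are $N$-th roots of unity. In the supremum norm we have $\|\sigma E-E\|<1$, so $\sigma E=E$ by Proposition~\ref{prop:rigidity}. All of these inertia groups thus lie in $\Gamma_E=\Gal(\Qbar/L)$, and $L/k$ is unramified outside $N+4$.

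Now let $\ell=2$. The field $k$ equals $\QQ(\sqrt N,\sqrt{N+4})$, so its residue degrees are at most $2$. The reduction of $\eta$ satisfies $\eta^2+\eta+1=0$, so the residue field is $\FF_4$. Let $\sigma$ be a Frobenius element over $k$. Then $\sigma\ang{z}=\ang{z}^4=\ang{2z}$, and Proposition~\ref{prop:RW} gives
\[
\sigma(E(z))\equiv E(z)^4\equiv E(2z).
\]
Hence $\|E^{\sigma,2}-E\|<1$ in the supremum norm, and $E^{\sigma,2}=E$ by Proposition~\ref{prop:rigidity}. Every decomposition group above $2$ therefore lies in $\Gamma_E$. This proves (i).

Sending $\sigma\in\Gamma_E$ to the class of an $a$ with $\sigma E=E\circ a$ defines a homomorphism
\begin{equation}\label{eq:character}
\Gamma_E\longrightarrow(\ZZ/N\ZZ)^\times/\Aut(E)
\end{equation}
with kernel $\Gal(\Qbar/M)$. By~\eqref{eq:reciprocity}, its image contains the image of the factor $\FF_p^\times$ for every $p\mid N$. These factors generate $(\ZZ/N\ZZ)^\times$, which proves (ii). \qed

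\subsection{Proof of Theorem~\ref{thm:prime}}
We first rule out symmetries.

\begin{lemma}\label{lem:even}
If $N=p\ge7$ is prime, then $\Aut(E)$ is trivial.
\end{lemma}

\begin{proof}
By~\eqref{eq:reflection}, an element of $\Aut(E)$ preserves the Gaussian $\zeta^{u^2}$, so it is $\pm1$. Suppose that $E$ is even. Put $s(u)=\zeta^{u^2/2}$, with the exponent computed in $\FF_p$. Then~\eqref{eq:reflection} gives $s(u)E(u)=\pm1$ for $u\ne0$. By~\eqref{eq:expansion} all values of $E$ are congruent modulo $\fm$, so the sign is a constant $c$. Thus
\[
E=c\,s^{-1}+b\Delta,\qquad b=(\eta-c)/\sqrt p\neq0 .
\]
Completing the square gives $\bF^{-1}(s^{-1})=\mu s^4$, where $\mu$ is a normalised Gauss sum. At $u\ne0$, Equation~\eqref{eq:fourier} now reads
\[
s(u)\big(\lambda-\mu\,s(u)^3\big)=bc .
\]
Take complex absolute values. The equation $|\lambda-\mu z|=|b|$ has at most two solutions $z$ on the unit circle, and each value of $s(u)^3$ determines $s(u)$. So $s$ takes at most two values on $\FF_p^\times$. But it takes $(p-1)/2\ge3$ values.
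\end{proof}

The bound is sharp, since there is an even solution for $p=5$~\cite[\S4.3]{RW}.

For $N=p$, Theorem~\ref{thm:local} applies to every embedding $\Qbar\subset\Qbar_p$ without further hypothesis. Each inertia group above $p$ over $k$ therefore lies in $\Gamma_E$, so $L/k$ is unramified above $p$. By Lemma~\ref{lem:even}, each of them maps onto $\FF_p^\times$ under~\eqref{eq:character}. Hence $\Gal(M/L)=\FF_p^\times$, and $M/L$ is totally ramified above $p$.

This abelian group permutes the numbers $E(u)$, $u\ne0$, transitively and faithfully, so they are distinct. Finally, $M/\QQ$ has ramification index $2(p-1)$ at $p$. In a cyclotomic field that index divides $(p-1)p^n$ for some $n$, so $M$ is not contained in one. \qed

\section{Concluding remarks}\label{sec:remarks}

\noindent$\bullet$ {\bf Higher powers of $p$.}
Proposition~\ref{prop:rigidity} holds for every $G$. What is missing when $p^2\mid N$ is a self-dual norm with $\|E\|\le1$. The proof of Proposition~\ref{prop:regular} multiplies two polynomials of degree less than $p/2$ in one variable, and we have no substitute for this step in several variables.

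\medskip
\noindent$\bullet$ {\bf Primes dividing $N+4$.}
At these primes the coefficient in~\eqref{eq:difference} is not a unit. Ramification is to be expected there when the prime divides the conductor of $\ZZ[\eps]$, as it is for ring class fields. When $N(N+4)$ is squarefree, we expect $L/k$ to be unramified at all finite primes.

\medskip
\noindent$\bullet$ {\bf Classification.}
Theorem~\ref{thm:global} describes Frobenius only above $2$. To identify $L$ with a class field one would need congruences at other primes as well. One would then still have to show that no Galois orbits occur besides those of~\cite{RW}. We leave both problems open.

\begin{thebibliography}{99}

\bibitem{AFK}
M.~Appleby, S.~T. Flammia, and G.~S. Kopp.
\newblock The twisted convolution identity and ghost $r$-SICs from finite quantum dilogarithms, 2026.
\newblock Preprint, \texttt{arXiv:2609.39192}.

\bibitem{Col79}
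R.~F. Coleman.
\newblock Division values in local fields.
\newblock {\em Invent. Math.}, 53:91--116, 1979.

\bibitem{ENO05}
P.~Etingof, D.~Nikshych, and V.~Ostrik.
\newblock On fusion categories.
\newblock {\em Ann. of Math.}, 162:581--642, 2005.

\bibitem{EG14}
D.~E. Evans and T.~Gannon.
\newblock Near-group fusion categories and their doubles.
\newblock {\em Adv. Math.}, 255:586--640, 2014.

\bibitem{Fre}
P.~E. Frenkel.
\newblock Simple proof of Chebotarev's theorem on roots of unity, 2003.
\newblock Preprint, \texttt{arXiv:math/0312398}.

\bibitem{GRW}
S.~Garoufalidis, D.~Radchenko, and C.~Wheeler.
\newblock Real quadratic fields and finite quantum dilogarithms II: traces of quantum modular cocycles, 2026.
\newblock Preprint, \texttt{arXiv:2611.12257}.

\bibitem{Izu01}
M.~Izumi.
\newblock The structure of sectors associated with Longo--Rehren inclusions II: examples.
\newblock {\em Rev. Math. Phys.}, 13:603--674, 2001.

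\bibitem{LT65}
J.~Lubin and J.~Tate.
\newblock Formal complex multiplication in local fields.
\newblock {\em Ann. of Math.}, 81:380--387, 1965.

\bibitem{RW}
D.~Radchenko and C.~Wheeler.
\newblock Real quadratic fields and finite quantum dilogarithms I, 2026.
\newblock Preprint, \texttt{arXiv:2609.21892}.

\bibitem{RWs}
D.~Radchenko and C.~Wheeler.
\newblock Preprint on the rank one Stark conjecture for real quadratic fields, 2026.
\newblock Cited here as reported in~\cite{GRW,Zha}.

\bibitem{SS}
Single-shift rigidity for finite quantum dilogarithms.
\newblock Preprint, \texttt{arXiv:2612.46650}.

\bibitem{Tao05}
T.~Tao.
\newblock An uncertainty principle for cyclic groups of prime order.
\newblock {\em Math. Res. Lett.}, 12:121--127, 2005.

\bibitem{OT70}
J.~Tate and F.~Oort.
\newblock Group schemes of prime order.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 3:1--21, 1970.

\bibitem{Zha}
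R.~Zhang.
\newblock Stark units and cyclotomic Iwasawa theory over complex cubic fields, 2026.
\newblock Preprint, \texttt{arXiv:2611.33349}.

\end{thebibliography}

\end{document}
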